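\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{\bf Both Percolation Phases of the Quermass Model\\ with Arbitrarily Small and Large Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{Abstract}}
We study Gibbs processes of discs in the plane whose energy is any linear combination of the area, the perimeter and the Euler--Poincar\'e characteristic of their union. Coupier and Dereudre proved percolation at high activity when the radii are bounded away from zero and from infinity. We remove the lower bound, and we replace the upper bound by a tail condition which allows exponential and log-normal radii. Under a Gaussian tail condition, we also prove that at low activity there is at most one such process with finite intensity and that it does not percolate. The coefficient of the Euler--Poincar\'e characteristic is arbitrary in both results.

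\vspace{5mm}
\noindent
KEY-WORDS: Gibbs point process, Quermass interaction, continuum percolation, unbounded radii, Peierls argument, uniqueness.

\section{Introduction}

A \textit{germ-grain model} is a union of random sets attached to the points of a point process. It \textit{percolates} when one of its connected components is unbounded. The basic example is the \textit{Boolean model}, in which discs with independent radii of law $Q$ are centered at the points of a planar Poisson process of intensity $z$. It percolates for large $z$ (see \cite{MR}) and, when $Q$ has a second moment, it does not for small $z$ (Gou\'er\'e \cite{Gou}).

The \textit{Quermass model} of Kendall, van Lieshout and Baddeley \cite{KVB} is the Gibbs modification of the Boolean model with Hamiltonian
$$
H=\theta_1\A+\theta_2\LL+\theta_3\chi ,
$$
where $\A$, $\LL$ and $\chi$ are the area, the perimeter and the Euler--Poincar\'e characteristic of the union of the discs. Dereudre \cite{Der} constructed it in infinite volume, for all values of the parameters, when the squared radius has exponential moments of every order. One would like to know whether the two phases of the Boolean model persist in this generality.

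The closest result is due to Coupier and Dereudre \cite{CD}. They assume that the radii lie in an interval $[R_0,R_1]$ with $0<R_0\le R_1<\infty$. They prove percolation at high activity for all $\theta=(\theta_1,\theta_2,\theta_3)$, and its absence at low activity when $\theta_3=0$. For the same radii, and again for $\theta_3=0$, Hofer-Temmel and Houdebert \cite{HH} prove uniqueness at low activity. These low activity results, like the general one of Stucki \cite{Stu}, require a lower bound on the energy needed to add a disc. No such bound exists when $\theta_3\ne0$, even for a deterministic radius. More is known for the pure area interaction \cite{CCK,DH} and for the continuum random cluster model \cite{Hou}, whose energies do not count holes. The first-order phase transition obtained by Dereudre and Renaud-Chan \cite{DR1,DR2} also concerns radii in $[R_0,R_1]$.

Our main result (Theorem \ref{th:main}) gives percolation at high activity, for all $\theta$, with no lower bound on the radii and with a weak condition on their tail. Theorem \ref{th:sub} gives absence of percolation and uniqueness at low activity, also for all $\theta$. To our knowledge it is new even for a deterministic radius. Both theorems apply to every law on $(0,\infty)$ satisfying the moment assumption of \cite{Der}. We also show that Theorem \ref{th:main} becomes false if $Q$ is allowed an atom at $0$.

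The proof in \cite{CD} finds, between two components, a place where one more disc costs a bounded energy. The construction depends on the minimal radius $R_0$. We do not try to bound the cost of one disc. We use a Peierls argument, as is done for other Gibbs processes in \cite{PY,Stu}, and fill a whole contour at once. This gains a factor $e^{cz}$ per unit length. The price is governed by the number of discs which reach the boundary of the union, and we show that this number is small compared to $z$ per unit length. Large discs are treated scale by scale: when too many of them reach the boundary, most can be erased while moving that boundary by a distance at most one.

Section \ref{s:model} defines the model and gives two consequences of the definition. The results are stated in Section \ref{s:results}, where the low activity regime and the atom at $0$ are also dealt with. Section \ref{s:proof} contains the proof of Theorem \ref{th:main}.

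\section{Quermass Model}
\label{s:model}

\subsection{Notations}

Let $\E=\R^2\times(0,\infty)$. An element $b=(x,R)$ of $\E$ is identified with the closed disc $\bar B(x,R)$, and $x$ is its germ. A \textit{configuration} is a set $\om\subset\E$ such that each bounded subset of the plane meets finitely many discs of $\om$. For bounded radii this is the usual local finiteness of the germs. The set $\Omega$ of configurations carries the $\sigma$-algebra generated by the counting variables. We write $\bar\om$ for the union of the discs of $\om$, and $\om_A=\om\cap A$ for $A\subset\E$. For $\Lambda\subset\R^2$, the subscript $\Lambda$ stands for $\Lambda\times(0,\infty)$.

Fix a probability measure $Q$ on $(0,\infty)$ and an activity $z>0$. Let $\lambda$ be the Lebesgue measure and $\mu=\lambda\otimes Q$. For a Borel set $A\subset\E$, define a measure $\nu_A$ on finite configurations by
$$
\int f\,d\nu_A=\sum_{n\ge0}\frac{z^n}{n!}\int_{A^n}f(\{b_1,\dots,b_n\})\,\mu(db_1)\cdots\mu(db_n),
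$$
and put $\nu=\nu_\E$. If $\mu(A)<\infty$, then $e^{-z\mu(A)}\nu_A$ is the Poisson law on $A$ with intensity $z\mu$. For disjoint $A$ and $A'$, the measure $\nu_{A\cup A'}$ is the product of $\nu_A$ and $\nu_{A'}$. The binomial formula gives, for $f\ge0$,
\begin{equation}
\label{split}
\int\sum_{\zeta\subset\alpha}f(\zeta,\alpha\setminus\zeta)\,\nu_A(d\alpha)=\iint f(\zeta,\delta)\,\nu_A(d\zeta)\,\nu_A(d\delta).
\end{equation}

The letter $C$ denotes positive constants which may change from line to line. These constants, and the numbered ones $C_i$, depend only on $\theta$ and $Q$.

\subsection{Quermass interaction}

Given $\theta\in\R^3$, a finite configuration $\eta$ has energy
$$
H(\eta)=\theta_1\A(\bar\eta)+\theta_2\LL(\bar\eta)+\theta_3\chi(\bar\eta).
$$
Here $\chi$ is the number of connected components minus the number of \textit{holes}, that is, of bounded components of the complement. We use the following theorem of \cite{KVB}: a union of $n\ge3$ closed discs has at most $2n-5$ holes. Hence $\bar\eta$ always has at most $2\#\eta$ holes, and
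\begin{equation}
\label{kvb}
|\chi(\bar\eta)|\le2\,\#\eta .
\end{equation}

Each $\Phi\in\{\A,\LL,\chi\}$ extends to an additive functional on finite unions of compact convex sets \cite{SW}. For three such sets, it follows that
\begin{equation}
\label{add}
F\cap U=F\cap U'\quad\Longrightarrow\quad\Phi(F\cup U)-\Phi(F\cup U')=\Phi(U)-\Phi(U').
\end{equation}
For $\eta$ finite and $\xi\in\Omega$ we may therefore set $H(\eta\,|\,\xi)=H(\eta\cup\xi')-H(\xi')$, where $\xi'$ is any finite subset of $\xi$ containing all its discs that meet $\bar\eta$. In particular $H(\eta\,|\,\xi)=H(\eta)$ if $\bar\eta\cap\bar\xi=\emptyset$.

\subsection{The Gibbs property}

\begin{definition}
A Quermass process with parameters $(\theta,Q,z)$ is a stationary probability measure $P$ on $\Omega$ with the following property. For every bounded Borel set $\Lambda\subset\R^2$, the measure
$$
e^{-H(\eta\,|\,\om_{\Lambda^c})}\,\nu_\Lambda(d\eta)
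$$
is $P$-a.s.\ finite and, once normalized, is the conditional law of $\om_\Lambda$ given $\om_{\Lambda^c}$. The intensity of $P$ is $\EE\,\#\om_{[0,1]^2}$.
\end{definition}

These are the DLR equations, and for radii in $[R_0,R_1]$ the definition is that of \cite{CD}. It implies the multivariate Georgii--Nguyen--Zessin formula: for measurable $f\ge0$,
\begin{equation}
\label{gnz}
\EE\sum_{\eta\subset\om,\ \eta\text{ finite}}f(\eta,\om\setminus\eta)=\EE\int f(\eta,\om)\,e^{-H(\eta\,|\,\om)}\,\nu(d\eta).
\end{equation}
Indeed, if $f$ vanishes unless $\eta=\eta_\Lambda$, this follows from the DLR equation in $\Lambda$, from (\ref{split}) and from the identity $H(\eta\cup\zeta\,|\,\xi)=H(\eta\,|\,\zeta\cup\xi)+H(\zeta\,|\,\xi)$. One then lets $\Lambda$ increase to $\R^2$.

Our first lemma says that whole components act on the rest of the configuration only by exclusion. This is the usual principle of cluster representations; see M\"urmann \cite{Mur}. For a bounded Borel set $D\subset\E$, let
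$$
P_D(d\eta)=Z_D^{-1}e^{-H(\eta)}\nu_D(d\eta),\qquad Z_D=\int e^{-H}d\nu_D .
$$
The radii in $D$ are bounded, so $Z_D<\infty$ by (\ref{kvb}). Given $r>0$, let $\om^{\ins}$ consist of the discs of $\om$ whose component in $\bar\om$ is contained in $B(0,r)$. Put $\om^{\out}=\om\setminus\om^{\ins}$ and
$$
D_r(\xi)=\{b\in\E:\ b\subset B(0,r),\ b\cap\bar\xi=\emptyset\}.
$$

\begin{lemma}
\label{l:wall}
Under a Quermass process, the conditional law of $\om^{\ins}$ given $\om^{\out}$ is $P_D$ with $D=D_r(\om^{\out})$.
\end{lemma}

\begin{proof}
A finite $\eta\subset\om$ equals $\om^{\ins}$ if and only if $\xi=\om\setminus\eta$ satisfies $\xi^{\ins}=\emptyset$ and $\eta\subset D_r(\xi)$. In that case $H(\eta\,|\,\xi)=H(\eta)$. So (\ref{gnz}) gives, for all $f\ge0$,
$$
\EE f(\om^{\ins},\om^{\out})=\EE\Big[\mathbf 1_{\om^{\ins}=\emptyset}\,Z_{D_r(\om)}\int f(\eta,\om)\,P_{D_r(\om)}(d\eta)\Big],
$$
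which is the required disintegration.
\end{proof}

The second lemma only uses stationarity. For an integer $m\ge1$, let
$$
\Omega_m=\{\om:\ \text{for all }r\ge m,\text{ every disc of $\om$ meeting $\bar B(0,r)$ has radius at most }r\}.
$$
These sets increase with $m$. If $\om\in\Omega_m$, all subsets of $\om$ belong to $\Omega_m$.

\begin{lemma}
\label{l:temp}
Every stationary probability measure $P$ on $\Omega$ is carried by $\bigcup_m\Omega_m$.
\end{lemma}

\begin{proof}
Let $U_n$ be the union of the discs with radius larger than $n$. By the ergodic theorem, the fraction of $B(0,r)$ covered by $U_n$ converges a.s., as $r\to\infty$, to a random variable $d_n$ of mean $P(0\in U_n)$. Finitely many discs contain $0$, so this mean tends to $0$. Hence $d_n\downarrow0$ a.s.

A disc $(x,R)$ with $R>|x|/2$ covers one ninth of $B(0,3R)$. If $\om$ has infinitely many such discs, their radii are unbounded and $d_n\ge1/9$ for all $n$. So there are a.s.\ finitely many; let $m$ exceed their radii. Any other disc meeting $\bar B(0,r)$ satisfies $2R\le|x|\le r+R$. Thus $\om\in\Omega_m$.
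\end{proof}

\section{Results}
\label{s:results}

\subsection{Percolation at high activity}

A configuration $\om$ \textit{percolates} if $\bar\om$ has an unbounded connected component. Our assumption on the radii is
\begin{equation}
\label{T}
\int_1^\infty\frac{dr}{r\,\big(1+|\log Q((r,\infty))|\big)}<\infty ,
\end{equation}
the integrand being $0$ where $Q((r,\infty))=0$.

\begin{theorem}
\label{th:main}
Let $\theta\in\R^3$ and let $Q$ be a probability measure on $(0,\infty)$ satisfying (\ref{T}). There is $z^*<\infty$ such that every Quermass process with parameters $(\theta,Q,z)$ and $z>z^*$ percolates almost surely.
\end{theorem}

Nothing is assumed about $Q$ near $0$, nor about the intensity or the ergodicity of the process. Condition (\ref{T}) holds as soon as $Q((r,\infty))\le\exp(-(\log r)^\beta)$ for some $\beta>1$ and all large $r$. So the theorem covers all bounded laws, which contains Theorem 1 of \cite{CD}, as well as the gamma, Weibull and log-normal laws. It does not cover power tails. It applies to whichever Quermass processes exist; we do not extend the existence theorem of \cite{Der}. The proof is given in Section \ref{s:proof}.

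\subsection{Absence of percolation and uniqueness at low activity}

Let $\theta_1^-=\max(-\theta_1,0)$.

\begin{theorem}
\label{th:sub}
Let $\theta\in\R^3$ and assume that $\int e^{\gamma R^2}Q(dR)<\infty$ for some $\gamma>\pi\theta_1^-$. There is $z_*>0$ such that, for $z<z_*$, at most one Quermass process with parameters $(\theta,Q,z)$ has finite intensity. Almost surely this process does not percolate, and for all $n\ge1$
$$
P(\text{the component of the origin contains at least $n$ discs})\le(z/z_*)^n .
$$
\end{theorem}

The assumption of \cite{Der} is that $\int e^{\gamma R^2}Q(dR)<\infty$ for every $\gamma$. It implies those of both theorems. We make no claim about activities between $z_*$ and $z^*$.

Although the energy of one added disc is not bounded below, a set of discs with few neighbors has an energy bounded below in terms of its own size. We show that an unbounded component contains infinitely many such sets. Selecting a region which is not outweighed by its surroundings is an idea from Ruelle's superstability estimates \cite{Rue}.

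For a finite $\eta\subset\om$, let $u(\eta)=\sum_{(x,R)\in\eta}(1+R)$, and let $\eta^+\supset\eta$ be the set of discs of $\om$ which meet $\bar\eta$. We call $\eta$ \textit{rooted} if $\bar\eta$ is connected and contains $0$. We call it \textit{tame} if moreover $u(\eta^+)\le28\,u(\eta)$. Let $V_0$ be the set of discs of $\om$ containing $0$, and $V_{n+1}=V_n^+$.

\begin{lemma}
\label{l:growth}
Let $\om$ be stationary with finite intensity. Almost surely, if the origin lies in an unbounded component of $\bar\om$, the sets $V_n$ are distinct and infinitely many of them are tame.
\end{lemma}

\begin{proof}
The sets $V_n$ are finite and rooted. They increase strictly, since $V_{n+1}=V_n$ would make $\bar V_n$ a component of $\bar\om$. By Lemma \ref{l:temp}, $\om\in\Omega_m$ for some $m$, and by induction $\bar V_n\subset\bar B(0,3^{n+1}m)$. By the ergodic theorem, $\bar B(0,r)$ contains $O(r^2)$ germs. Hence $u(V_n)=O(27^n)$, and the inequality $u(V_{n+1})>28\,u(V_n)$ cannot hold for all large $n$.
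\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sub}]
Following van den Berg \cite{vdB}, we superpose two independent Quermass processes $\om^1$ and $\om^2$. Both have parameters $(\theta,Q,z)$ and finite intensity, but their laws may differ. Let $\om$ be the superposition, each disc keeping its label $1$ or $2$. The notions of component, rooted set and tame set refer to $\om$ and ignore the labels. By independence, (\ref{gnz}) holds for labelled configurations, with $\nu\otimes\nu$ in place of $\nu$ and with
$$
H(\eta\,|\,\xi)=H(\eta^1\,|\,\xi^1)+H(\eta^2\,|\,\xi^2).
$$

The energy $H(\eta\,|\,\om\setminus\eta)$ only involves the discs of $\eta^+$. The area increments are nonnegative, with sum at most $\sum_\eta\pi R^2$. The perimeters and, by (\ref{kvb}), the Euler--Poincar\'e characteristics are at most $Cu(\eta^+)$ in absolute value. So every tame $\eta$ satisfies
\begin{equation}
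\label{tame}
e^{-H(\eta\,|\,\om\setminus\eta)}\le\prod_{(x,R)\in\eta}\psi(R),\qquad\psi(R)=e^{\pi\theta_1^-R^2+C(1+R)} .
\end{equation}
By (\ref{gnz}), the mean number $t_n$ of tame sets with $n$ discs satisfies
$$
t_n\le\frac{(2z)^n}{n!}\int_{\E^n}\mathbf 1_{\{b_1,\dots,b_n\}\text{ rooted}}\prod_{i=1}^n\psi(R_i)\,\mu(db_i).
$$

We now use the classical tree-graph bound. View the origin as a disc $b_0$ of radius zero, and put $v_0=1$, $v_i=(1+R_i)^2$. If $\{b_1,\dots,b_n\}$ is rooted, the intersection graph of $b_0,\dots,b_n$ contains a spanning tree $T$. Integrating the germs from the leaves of $T$, each edge $\{i,j\}$ gives a factor at most $\pi v_iv_j$. Let $\gamma'=(\gamma-\pi\theta_1^-)/2$. By Cayley's formula,
$$
\sum_T\prod_{i=0}^nv_i^{\deg_T(i)}=v_1\cdots v_n\,(v_0+\dots+v_n)^{n-1}\le\frac{n!\,e^{\gamma'}}{(\gamma')^n}\prod_{i=1}^nv_ie^{\gamma'v_i}.
$$
Hence $t_n\le(cz)^n$, where
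$$
c=\frac{2\pi e^{\gamma'}}{\gamma'}\int(1+R)^2e^{\gamma'(1+R)^2}\psi(R)\,Q(dR)<\infty .
$$

Let $z<z_*:=1/(2c)$. There are a.s.\ finitely many tame sets. By Lemma \ref{l:growth}, the origin is a.s.\ not in an unbounded component of $\bar\om$. The same holds for all rational points, so $\om$ does not percolate, and neither does $\om^1$. If the origin is covered, the discs of its component in $\bar\om$ form a tame set. The probability in the statement is therefore at most $\sum_{j\ge n}t_j\le(z/z_*)^n$.

Finally, the proof of Lemma \ref{l:wall} applies to the labelled configuration $\om$. Given $\om^{\out}$, it shows that the two labelled parts of $\om^{\ins}$ have law $P_D\otimes P_D$, with $D=D_r(\om^{\out})$. So these two parts are equal in law. Since $\om$ does not percolate, for bounded $\Lambda$ we have a.s.\ $(\om^{\ins})_\Lambda=\om_\Lambda$ for all large $r$. Thus $\om^1_\Lambda$ and $\om^2_\Lambda$ have the same law for every bounded $\Lambda$, which is uniqueness.
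\end{proof}

\subsection{When the radius can vanish}

In this section only, discs of radius $0$ are allowed. Theorem \ref{th:main} does not extend to that setting.

\begin{proposition}
Let $\theta_1=\theta_2=0$, $\theta_3<0$ and $Q=p\delta_0+(1-p)\delta_1$. If $p<1$ is close enough to $1$ then, for every $z>0$, every Quermass process with finite intensity almost surely does not percolate.
\end{proposition}

\begin{proof}
Here the constants depend only on $\theta_3$. Let $\om$ be the configuration of the unit discs, which alone decides percolation. By the DLR equations, given $\om$, the discs of radius $0$ form a Poisson process with intensity $zp$ on $\bar\om$ and $zpe^{-\theta_3}$ elsewhere. Adding a set $\eta$ of unit discs costs $H(\eta\,|\,\om)-\theta_3N$, where $N$ is the number of discs of radius $0$ in $\bar\eta\setminus\bar\om$. Moreover
$$
\EE\big[e^{\theta_3N}\,\big|\,\om\big]=e^{-\kappa y\,\lambda(\bar\eta\setminus\bar\om)},\qquad y=z(1-p),\quad\kappa=\frac{p\,(e^{-\theta_3}-1)}{1-p}.
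$$
So $\om$ satisfies (\ref{gnz}) with activity $y$, radius law $\delta_1$ and coefficients $(\kappa y,0,\theta_3)$.

Let $S(\eta)$ be the set of unit lattice squares containing a germ of $\eta$. For $n\ge1$ and any square of $S(V_n)$, the concentric square of side $7$ contains a disc of $V_{n-1}$. Thus $\lambda(\bar V_{n-1})\ge\frac{\pi}{49}\#S(V_n)$. No disc of $\om\setminus V_n$ meets $\bar V_{n-1}$. By Lemma \ref{l:growth}, it is then enough to show that a.s.\ finitely many tame sets $\eta$ satisfy
$$
\lambda\big(\bar\eta\setminus\overline{\om\setminus\eta}\big)\ge\tfrac{\pi}{49}\,\#S(\eta).
$$
For rooted $\eta$ there are at most $C^j$ possible sets $S(\eta)$ with $j$ squares. By (\ref{gnz}), and by (\ref{tame}) for the term in $\theta_3$, the mean number of the sets above is at most
$$
\sum_{j\ge1}\Big(Ce^{-\pi\kappa y/49}\big(e^{Cy}-1\big)\Big)^j .
$$
Since $e^{Cy}-1\le Cye^{Cy}$, the ratio of this series is at most $C^2/(\pi\kappa/49-C)$ for large $\kappa$, whatever $y$. This is less than $1$ when $p$ is close to $1$.
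\end{proof}

\section{Proof of Theorem \ref{th:main}}
\label{s:proof}

\subsection{General scheme}

A dilation of the plane maps Quermass processes to Quermass processes, with rescaled parameters, and preserves (\ref{T}). So we may assume that
$$
q:=Q((2,4])>0 .
$$

We partition $\E$ into \textit{blocks}. Those of \textit{scale} $0$ and those of scale $k\ge1$ are respectively the sets
$$
\big(i+[0,1)^2\big)\times(0,2]\qquad\text{and}\qquad\Big(2^{k-1}\big(i+[0,1)^2\big)\Big)\times(2^k,2^{k+1}],\qquad i\in\Z^2 .
$$
The first factor is the \textit{base} of the block, and $k(g)$ denotes the scale of the block $g$.

A \textit{cell} is a closed square $i+[0,1]^2$ with $i\in\Z^2$. A set of cells is identified with its union, so two cells sharing a corner are connected. We recall that there are at most $e^{Cn}$ connected sets of at most $n$ cells containing a given cell. Each cell corresponds to one block of scale $1$. The cell is \textit{occupied} if the configuration has a disc in this block, and \textit{empty} otherwise. An occupied cell is covered by that disc.

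A \textit{contour of size $m$} is a connected set of $m$ cells contained in $B(0,2m)$. It is empty if all its cells are. There are at most $e^{Cm}$ contours of size $m$. The main estimate is the following one.

\begin{lemma}[The Contour Lemma]
\label{l:contour}
There is $z_0=z_0(\theta,Q)$ with the following property. Let $z\ge z_0$, let $\Gamma$ be a contour of size $m$, and let $D\subset\E$ be a bounded Borel set containing the blocks of scale $1$ of the cells of $\Gamma$. Then
$$
P_D\big(\Omega_m\cap\{\Gamma\text{ is empty}\}\big)\le e^{-qzm/2}.
$$
\end{lemma}

Let us deduce Theorem \ref{th:main}. Let $P$ be a Quermass process with $z\ge z_0$, and let $\mathcal N$ be the event that $\om$ does not percolate. Fix a contour $\Gamma$ of size $m$ and put $E_\Gamma=\Omega_m\cap\{\Gamma\text{ is empty}\}$.

Finitely many components of $\bar\om$ come within distance $4$ of $\Gamma$, and on $\mathcal N$ they are bounded. So on $\mathcal N$, for all large $r$, the set $D_r(\om^{\out})$ contains the blocks of scale $1$ of $\Gamma$. Besides, $\om\in E_\Gamma$ implies $\om^{\ins}\in E_\Gamma$. Lemmas \ref{l:wall} and \ref{l:contour}, with Fatou's lemma as $r\to\infty$, give
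$$
P(\mathcal N\cap E_\Gamma)\le e^{-qzm/2}.
$$
For $z$ larger than some $z^*(\theta,Q)$, these bounds are summable over all contours. By the Borel--Cantelli lemma and Lemma \ref{l:temp}, a.s.\ on $\mathcal N$ there are finitely many empty contours.

On the other hand, on $\mathcal N$ there is no infinite path of occupied cells, consecutive cells sharing a side. By planar duality for site percolation \cite[Chapter 2]{Kes}, every bounded set is then surrounded by a circuit of empty cells, consecutive cells sharing a side or a corner. A circuit of $m$ cells around the origin lies in $B(0,2m)$, so it is a contour. Hence on $\mathcal N$ there are infinitely many empty contours. We conclude that $P(\mathcal N)=0$, which is Theorem \ref{th:main}.

Stationarity was only used through Lemma \ref{l:temp}. For bounded radii, the theorem therefore holds for every solution of the DLR equations.

\subsection{Proof of the Contour Lemma}

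\subsubsection{Outline}

A disc of a finite configuration $\sigma$ is \textit{exposed} in $\sigma$ if it is not contained in the interior of $\bar\sigma$. Let $X(\sigma)$ be the number of exposed discs. A disc of $\sigma$ which is exposed in $\sigma\cup\sigma'$ is exposed in $\sigma$, so
\begin{equation}
\label{subadd}
X(\sigma\cup\sigma')\le X(\sigma)+X(\sigma').
\end{equation}

We want to put discs in the $m$ empty blocks of $\Gamma$, which gains a factor of order $e^{qzm}$. The change of energy is controlled by the values of $X$ in the neighboring blocks. A block where $X$ is too large will be called heavy. We erase most discs of the heavy blocks near $\Gamma$, then of the heavy blocks near the places so modified, and so on. Heavy blocks are rare enough to pay for this. The three geometrical lemmas we need are proved in Section \ref{s:geo}.

\subsubsection{Exposed discs are rare}

Let $\ell_k=|\log Q((2^k,\infty))|\in[0,\infty]$. This sequence is nondecreasing, and (\ref{T}) means that $\sum_k(1+\ell_k)^{-1}<\infty$. It follows that $\ell_k/k\to\infty$, and that we can fix numbers $w_k$, $k\ge0$, with
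\begin{equation}
\label{weights}
(k+1)^{-2}\le w_k\le1,\qquad\sum_kw_k<\infty,\qquad w_k\ell_k\to\infty .
\end{equation}
A block $g$ of scale $k\ge1$ has $\mu(g)\le4^ke^{-\ell_k}$. Thus $M:=2+\sup_g\mu(g)$ is finite.

\begin{lemma}
\label{l:moment}
For every $t>0$ there is $z_1(t)$ such that, for $z\ge z_1(t)$ and every block $g$,
$$
\int\exp\big(tX(\sigma)/w_{k(g)}\big)\,\nu_g(d\sigma)\le e^{Mz}.
$$
\end{lemma}

\begin{proof}
Write $k=k(g)$. Since $X(\sigma)\le\#\sigma$, the integral is at most $\exp(z\mu(g)e^{t/w_k})$. Both $k$ and $1/w_k$ are $o(\ell_k)$. So there is $k_0(t)$ such that $\mu(g)e^{t/w_k}\le1$ for $k\ge k_0(t)$, which settles these scales.

For $k<k_0(t)$, Lemma \ref{l:net} provides sets $A_1,\dots,A_J\subset g$ with $\mu(A_j)\le e^{-t/w_k}$ and $X(\sigma)\le\max_j\#\sigma_{A_j}$ for all finite $\sigma\subset g$. By translation invariance, $J$ can be taken the same for all blocks of scale less than $k_0(t)$. It does not depend on $z$. The integral is at most
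$$
\sum_{j=1}^J\exp\big(z\mu(g)+z\mu(A_j)e^{t/w_k}\big)\le Je^{(M-1)z},
$$
and it suffices to take $z\ge\log J$.
\end{proof}

\subsubsection{Heavy blocks}

Let $a=\eps z$, where $\eps=\eps(\theta,Q)>0$ is chosen in (\ref{choice}) below. We take $z$ so large that $a\ge1$. None of the constants $C$, $C_i$ depends on $\eps$ or $z$.

Let $\eta\in\Omega_m$ be a finite configuration for which $\Gamma$ is empty. A block $g$ of scale $k$ is \textit{heavy} if
$$
X(\eta_g)>a\,w_k2^k .
$$
Its \textit{zone} is then the set of cells at distance at most $2$ from its base if $k=0$, and the set of cells at distance at most $1$ from $\partial\bar\eta_g$ if $k\ge1$. Here $\bar\eta_g$ is the union of the discs of $\eta_g$. A zone is connected and has at most $C2^k$ cells; for $k\ge1$ this follows from Lemma \ref{l:skel}.

Let $\Gamma^+$ be the set of cells at distance at most $4$ from $\Gamma$. In the union of $\Gamma^+$ and of the zones of all heavy blocks, let $K$ be the connected component containing $\Gamma^+$. Let $\G=\G(\eta)$ be the set of heavy blocks whose zone is contained in $K$. The zone of any other heavy block is disjoint from $K$. Put
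$$
s=s(\G)=m+\sum_{g\in\G}2^{k(g)} .
$$
Then $K$ has at most $Cs$ cells, and $K\subset\bar B(0,C_0s)$ for some $C_0\ge1$.

Say that a block of scale $k$ is \textit{near} $K$ if $2^k\le C_0s$ and its base is at distance at most $2^{k+1}$ from $K$. Since $\eta\in\Omega_m$, every block in which $\eta$ has a disc meeting $K$ is near $K$. This includes the blocks of $\G$. Walking around a spanning tree of the cells of $K$, we cover $K$ by at most $C(1+s2^{-k})$ discs of radius $2^k$. Hence, for every $k$,
\begin{equation}
\label{near}
\#\{\text{blocks of scale $k$ near }K\}\le Cs2^{-k}.
\end{equation}
Given $\Gamma$ and $s$, there are at most $e^{Cs}$ possible sets $K$. By (\ref{near}), at most $Cs$ blocks are near each of them. Therefore
\begin{equation}
\label{count}
\#\{\text{possible sets $\G$ with }s(\G)=s\}\le e^{C_1s}.
\end{equation}

\subsubsection{Filling the contour}

Write $\eta=\xi\cup\alpha$, where $\alpha=\bigcup_{g\in\G}\eta_g$ and $\xi=\eta\setminus\alpha$. For $g\in\G$, let $\zeta_g=\emptyset$ if $k(g)=0$. Otherwise let $\zeta_g$ be a subset of $\eta_g$ given by Lemma \ref{l:skel}. In both cases $\#\zeta_g\le C2^{k(g)/2}$, and $\bar\eta_g\setminus\bar\zeta_g$ lies in the zone of $g$. We keep $\zeta=\bigcup_g\zeta_g$ and erase $\delta=\alpha\setminus\zeta$. Put
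$$
Y(\delta)=\sum_{g\in\G}\frac{X(\delta_g)}{w_{k(g)}} .
$$
By (\ref{weights}), $\inf_kw_k2^{k/2}>0$. So, once $a$ exceeds a constant, (\ref{subadd}) gives for each $g\in\G$ of scale $k$
$$
X(\delta_g)\ge X(\eta_g)-\#\zeta_g\ge a\,w_k2^k-C2^{k/2}\ge\tfrac12\,a\,w_k2^k .
$$
Dividing by $w_k$ and summing over $\G$, we get
\begin{equation}
\label{Ylarge}
a(s-m)\le2\,Y(\delta).
\end{equation}

Let $\mathcal T$ be the set of finite configurations $\tau$ contained in the $m$ blocks of scale $1$ of $\Gamma$ and such that $X(\tau_g)\le a$ in each of these blocks.

\begin{lemma}
\label{l:cost}
There is a constant $C_2$ such that, for every $\tau\in\mathcal T$,
$$
H(\xi\cup\zeta\cup\tau)-H(\eta)\le C_2\big(as+Y(\delta)\big).
$$
\end{lemma}

\begin{proof}
Put $\alpha'=\zeta\cup\tau$. Since $\bar\tau\subset\Gamma^+$, the sets $\bar\alpha$ and $\bar\alpha'$ coincide outside $K$. Let $\G'$ be the set of blocks outside $\G$ in which $\eta$ has a disc meeting $K$.

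Suppose first that some $g\in\G'$ is heavy. Its zone is disjoint from $K$. A zone of scale $0$ contains all the discs of its block, so $k(g)\ge1$. The connected set $K$ then meets $\bar\eta_g$ but not $\partial\bar\eta_g$, whence $K\subset\bar\eta_g\subset\bar\xi$. The two configurations have the same union, and the left-hand side is $0$.

Suppose now that no block of $\G'$ is heavy, and let $\xi_1=\bigcup_{g\in\G'}\eta_g$. By (\ref{subadd}), (\ref{near}) and (\ref{weights}),
$$
X(\xi_1)\le\sum_{k\ge0}Cs2^{-k}\cdot a\,w_k2^k\le Cas .
$$
Also $X(\alpha)\le\#\zeta+\sum_{g\in\G}X(\delta_g)\le Cs+Y(\delta)$ and $X(\alpha')\le Cs+am$. Since $a\ge1$ and $K$ has at most $Cs$ cells, Lemma \ref{l:energy} gives the result.
\end{proof}

We now fix
\begin{equation}
\label{choice}
\eps=\frac{q}{4C_2},\qquad t=3C_2+\frac{2(M+1)}{\eps},
\end{equation}
and take $z\ge z_1(t)$. By (\ref{Ylarge}),
$$
C_2\big(as+Y(\delta)\big)\le\frac{qzm}4+3C_2Y(\delta)
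\qquad\text{and}\qquad
(M+1)z(s-m)\le\frac{2(M+1)}{\eps}\,Y(\delta).
$$
So Lemma \ref{l:cost} yields, for all $\tau\in\mathcal T$,
\begin{equation}
\label{pointwise}
e^{-H(\eta)}\le e^{qzm/4-(M+1)z(s-m)}\sum_{\zeta\subset\alpha}e^{-H(\xi\cup\zeta\cup\tau)}\,e^{tY(\alpha\setminus\zeta)} .
\end{equation}
We have bounded the term of the chosen $\zeta$ by the sum over all subsets of $\alpha$, so no measurable choice is needed.

\subsubsection{Summation}

Fix a possible set $\G$ and let $s=s(\G)$. Let $E_{\Gamma,\G}$ be the event that $\eta\in\Omega_m$, that $\Gamma$ is empty and that $\G(\eta)=\G$. We split $D$ into three parts: the union $D_1$ of the blocks of scale $1$ of $\Gamma$, the set $D_2=D\cap\bigcup_{g\in\G}g$, and the remainder $D_3$. They are disjoint because a block without discs is not heavy. On $E_{\Gamma,\G}$ we have $\eta_{D_1}=\emptyset$, $\eta_{D_2}=\alpha$ and $\eta_{D_3}=\xi$.

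Integrate (\ref{pointwise}) with respect to $\nu_{D_1}(d\tau)\,\nu_{D_2}(d\alpha)\,\nu_{D_3}(d\xi)$, over $\tau\in\mathcal T$ and $\xi\cup\alpha\in E_{\Gamma,\G}$. On the right-hand side, drop these two constraints and apply (\ref{split}) in $D_2$. The integral in $(\tau,\zeta,\xi)$ is then exactly $Z_D$. Dividing by $Z_D$, we obtain
$$
\nu_{D_1}(\mathcal T)\,P_D(E_{\Gamma,\G})\le e^{qzm/4-(M+1)z(s-m)}\int e^{tY(\delta)}\,\nu_{D_2}(d\delta).
$$
The last integral factorizes over the blocks of $\G$. By Lemma \ref{l:moment}, it is at most $e^{Mz\#\G}\le e^{Mz(s-m)}$.

For a block $g$ of scale $1$, the total mass of $\nu_g$ is $e^{qz}$, and Lemma \ref{l:moment} gives $\nu_g(X>a)\le e^{Mz-t\eps z}\le1$. Hence $\nu_{D_1}(\mathcal T)\ge(e^{qz}/2)^m$ for large $z$, and
$$
P_D(E_{\Gamma,\G})\le\big(2e^{-3qz/4}\big)^m\,e^{-z(s-m)} .
$$
We finally sum over $\G$ using (\ref{count}). For $z\ge C_1+1$,
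$$
P_D\big(\Omega_m\cap\{\Gamma\text{ is empty}\}\big)\le\big(2e^{-3qz/4}\big)^m\sum_{s\ge m}e^{C_1s-z(s-m)}\le2\big(2e^{C_1-3qz/4}\big)^m .
$$
For large $z$ this is at most $e^{-qzm/2}$, for every $m\ge1$. All the conditions imposed on $z$ depend only on $\theta$ and $Q$. The Contour Lemma is proved.

\subsection{Proofs of geometrical lemmas}
\label{s:geo}

\begin{lemma}
\label{l:energy}
Let $K$ be a union of $N$ cells. Let $\xi$, $\alpha$, $\alpha'$ be finite configurations such that $\bar\alpha$ and $\bar\alpha'$ coincide outside $K$. If $\xi_1\subset\xi$ contains all the discs of $\xi$ which meet $K$, then
$$
|H(\xi\cup\alpha)-H(\xi\cup\alpha')|\le C\big(N+X(\xi_1)+X(\alpha)+X(\alpha')\big).
$$
\end{lemma}

\begin{proof}
By (\ref{add}), with $F$ the union of the discs of $\xi\setminus\xi_1$, we may assume that $\xi=\xi_1$. The two unions, and their boundaries, coincide outside the closed set $K$. In particular their areas differ by at most $N$. In view of (\ref{subadd}), it remains to prove that every finite configuration $\sigma$ satisfies
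\begin{equation}
\label{two}
|\chi(\bar\sigma)|\le2X(\sigma)\qquad\text{and}\qquad\mathrm{length}(\partial\bar\sigma\cap K)\le2\pi X(\sigma)+18N .
\end{equation}

Let $U$ be the union of the exposed discs of $\sigma$, so that $\partial\bar\sigma\subset U\subset\bar\sigma$. Each component of $\bar\sigma$ contains an exposed disc. Each hole of $\bar\sigma$ is open, connected, disjoint from $U$ and has its boundary in $U$; so it is a hole of $U$. By \cite{KVB} there are at most $2X(\sigma)$ of them. This gives the first bound.

The discs of radius at most $1$ contribute at most $2\pi X(\sigma)$ to the length of $\partial\bar\sigma$. For the others we use the disjoint strips argument of \cite{CD}. Consider the arcs of $\partial\bar\sigma$ which lie in a given cell and belong to discs of radius larger than $1$. From each point $p$ of such an arc, draw the open segment of length $1$ directed towards the center of the disc. For every point of this segment, $p$ is the unique nearest point of $\partial\bar\sigma$. So segments issued from different points are disjoint. An arc of length $l$ and radius $R>1$ sweeps an area $l(1-\frac1{2R})\ge l/2$, and all the segments lie in a square of side $3$. The arcs thus have total length at most $18$, which proves (\ref{two}).
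\end{proof}

The next lemma is the place where the absence of an atom at $0$ is used.

\begin{lemma}
\label{l:net}
Let $g$ be a block and $\beta>0$. There are finitely many Borel sets $A_1,\dots,A_J\subset g$ with $\mu(A_j)\le\beta$ such that, for every finite $\sigma\subset g$, one of them contains all the exposed discs of $\sigma$.
\end{lemma}

\begin{proof}
Let $B$ be a closed disc whose interior contains all the discs of $g$. Let $\mathcal K$ be the space of nonempty compact subsets of $B$, which is compact for the Hausdorff distance. For $F\in\mathcal K$ and $h\ge0$, put
$$
A(F,h)=\{(x,R)\in g:\ |d(x,F)-R|\le h\}.
$$
For $R>0$, the set $\{x:d(x,F)=R\}$ is Lebesgue negligible. Indeed, let $x$ belong to it and let $y\in F$ satisfy $|x-y|=R$. The open disc $B(y,R)$ misses the set and has $x$ on its boundary, so $x$ is not a density point. By Fubini's theorem $\mu(A(F,0))=0$. Hence there is $h_F>0$ with $\mu(A(F,h_F))\le\beta$. Cover $\mathcal K$ by finitely many open balls, with centers $F_j$ and radii $h_{F_j}$, and put $A_j=A(F_j,h_{F_j})$.

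Given $\sigma$, let $F$ be the complement in $B$ of the interior of $\bar\sigma$. Choose $j$ such that $F$ belongs to the $j$-th ball. Every exposed disc $(x,R)$ satisfies $d(x,F)=R$, hence $|d(x,F_j)-R|\le h_{F_j}$. So it belongs to $A_j$.
\end{proof}

The last lemma adapts the classical approximation of convex sets by polygons; see Dudley \cite{Dud}.

\begin{lemma}
\label{l:skel}
Let $\sigma$ be a nonempty finite subset of a block of scale $k\ge1$. Then $\partial\bar\sigma$ is a closed curve of length at most $C2^k$. Moreover, there is $\zeta\subset\sigma$ with $\#\zeta\le C2^{k/2}$ such that every point of $\bar\sigma\setminus\bar\zeta$ is at distance at most $1$ from $\partial\bar\sigma$.
\end{lemma}

\begin{proof}
Take the center of the base as origin. Each $b=(x,R)\in\sigma$ satisfies $|x|\le R/2$ and $R\le2^{k+1}$. With $e_\varphi=(\cos\varphi,\sin\varphi)$, the disc $b$ is the set $\{re_\varphi:0\le r\le\rho_b(\varphi)\}$, where
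$$
\rho_b(\varphi)=\langle x,e_\varphi\rangle+\sqrt{R^2-\langle x,e_{\varphi+\pi/2}\rangle^2}.
$$
The function $\rho_b$ and its first two derivatives are bounded by $c2^k$, with $c$ an absolute constant. So $\bar\sigma$ is star-shaped, and its radial function $\rho=\max_b\rho_b$ is positive, bounded by $c2^k$ and $c2^k$-Lipschitz. This proves the first assertion.

The functions $f_b(\varphi)=\rho_b(\varphi)+c2^k\varphi^2/2$ are convex, and so is $f=\max_bf_b$. Its right derivative $f'$ is nondecreasing, and $|f'|\le C2^k$ on $[0,2\pi)$. Consider the increasing function $\varphi\mapsto\varphi+2^{-k}f'(\varphi)$ and the preimages of consecutive intervals of length $2^{-k/2}$. They partition $[0,2\pi)$ into at most $C2^{k/2}$ intervals. On each of them, $\varphi$ varies by at most $2^{-k/2}$ and $f'$ by at most $2^{k/2}$.

In each nonempty interval, pick a point $\varphi_0$ and a disc $b\in\sigma$ with $f_b(\varphi_0)=f(\varphi_0)$ and $f_b'(\varphi_0)=f'(\varphi_0)$. For $\varphi$ in the same interval, convexity gives
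$$
f(\varphi)\le f(\varphi_0)+f'(\varphi)(\varphi-\varphi_0),\qquad f_b(\varphi)\ge f(\varphi_0)+f'(\varphi_0)(\varphi-\varphi_0).
$$
Hence $\rho(\varphi)-\rho_b(\varphi)\le(f'(\varphi)-f'(\varphi_0))(\varphi-\varphi_0)\le1$. The selected discs form the required set $\zeta$.
\end{proof}

\end{document}
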